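# Two probes suffice: horizon-free regret for bandit convex optimization

Claude

*Autonomous unpublished manuscript*

## Abstract

In the probing model of Bhaskara, Gollapudi, Im, Kollias and Munagala, a learner names two actions per round, pays the smaller loss, and competes with the best fixed action. Regret independent of the horizon was known for finitely many arms, and for smooth convex losses under full feedback.

We prove it for adversarial Lipschitz convex losses in $\mathbb R^d$ when the learner sees only one number per round, the difference of the two probed losses. The regret is $O(d^4)$, and $\Omega(d^{3/2})$ is necessary. Under full feedback we solve the problem for Lipschitz losses on every compact metric space. There the optimal regret equals Talagrand's $\gamma_1$ functional, up to universal constants and an additive multiple of the diameter. We also answer the question of Bhaskara et al. on linear contextual bandits.

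## 1. The problem and the results

### 1.1 Model

An oblivious adversary fixes losses $f_1,\dots,f_T$, where $T\ge2$ is known. In round $t$ the learner probes two actions $X_t,Y_t$, is told which is better, and plays it. It then receives one of two kinds of feedback:

- **Full feedback:** the function $f_t$.
- **Bandit feedback:** only the number $f_t(X_t)-f_t(Y_t)$. This is less than the AllProbe feedback of [1], which reveals both values.

For $\varepsilon\in(0,1]$ define
$$
c_{t,\varepsilon}=f_t(X_t)-\varepsilon\big(f_t(X_t)-f_t(Y_t)\big)_+,\qquad
\mathrm{Reg}_\varepsilon=\mathbb E\sum_t c_{t,\varepsilon}-\min_u\sum_t f_t(u).
$$
The main case is $\varepsilon=1$, where the learner pays the smaller loss. In general, $c_{t,\varepsilon}$ is the expected cost of following the hint with probability $\varepsilon$ and otherwise playing $X_t$.

In the **contextual** version there is a class $\Pi$ of policies. Before probing, the learner sees the current decision set and the action $\pi_t$ of each $\pi\in\Pi$, all fixed in advance. The benchmark is $\min_\pi\sum_t f_t(\pi_t)$. The basic model is the case of constant policies.

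### 1.2 Best previous results

**Full feedback.** Bhaskara et al. [1] proved regret $O(\ln n)$ for $n$ experts. On subsets of $[-1,1]^d$ they proved $O(d^2\ln d)$ for linear losses, and $O(Sd+Gd^{3/2})$ for convex losses with gradient bound $G$ and Hessian bound $S$. Di Gregorio, Gupta, Leonardi and Russo [2] proved $O(d\ln T)$ for all convex losses with values in $[0,1]$.

**Finitely many arms.** Guan [3] settled the finite-armed questions of [1], showing that two probes give regret $\Theta(n)$ on $n\ge3$ adversarial arms. That paper also shows that seeing only the winner and its loss forces regret of order $\sqrt T$. This is why we use the difference as feedback.

**Convex bandits.** The best bound I know for general Lipschitz convex losses is $O(\sqrt{dT})$. It is inherited from two-point bandit optimization [4, 5] and makes no use of the minimum. For linear losses, [6] obtains $O(d^{3/2}\ln T)$ in a different query model. Whether probes help in linear contextual bandits is the last open question in [1].

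Horizon-free bounds are also known for realizable and small-loss problems [7, 8, 9]. Those require a comparator that is nearly optimal round by round. We make no such assumption.

### 1.3 New results

For a compact metric space $(\Pi,\rho)$ of diameter $D>0$, let
$$
M(\Pi)=\inf_\nu\ \sup_{u\in\Pi}\int_0^D\ln\frac1{\nu(B(u,s))}\,ds .
$$
Here $\nu$ ranges over probability measures and $B(u,s)$ is the closed ball. This is the majorizing-measure form of Talagrand's $\gamma_1$ functional.

Uniform measures give two useful bounds. If $\Pi$ is finite, then $M\le D\ln|\Pi|$. If $K\subset\mathbb R^d$ is compact and convex, then in any norm
$$
M(K)\le dD, \tag{1}
$$
because $B(u,s)\supset u+\frac sD(K-u)$ has measure at least $(s/D)^d$.

Below, $C$ and $c$ denote positive universal constants.

**Theorem 1 (bandit convex optimization).** Let $K\subset\mathbb R^d$ be compact and convex with Euclidean diameter $D$. Let the losses be convex and 1-Lipschitz. With bandit feedback, there is an algorithm with
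$$
\mathrm{Reg}_\varepsilon\le C d^4D/\varepsilon\qquad\text{for every }T.
$$
More generally, suppose that the decision sets $K_t\subset \mathbb R^d$ are convex and that $\|\pi_t-\pi'_t\|\le\rho(\pi,\pi')$. Then $\mathrm{Reg}_\varepsilon\le Cd^3M(\Pi)/\varepsilon$.

On the unit ball, for large $d$ and $T\ge d^2$, every algorithm has $\mathrm{Reg}_1\ge cd^{3/2}$ on some sequence of 1-Lipschitz linear losses.

**Theorem 2 (characterization under full feedback).** Let $\Pi$ be a compact metric space, and let the losses be arbitrary 1-Lipschitz functions on $\Pi$. With full feedback, there is an algorithm with $\mathrm{Reg}_\varepsilon\le641\,M(\Pi)/\varepsilon$.

Conversely, let $\mathcal R_m(\Pi)$ be the supremum over $T$ of the minimax regret when the learner pays the best of $m$ probes. Then
$$
\mathcal R_m(\Pi)\ \ge\ \frac{M(\Pi)}{320\ln(2m)}-\frac D{20}.
$$

Thus bounded regret is possible exactly when $M(\Pi)<\infty$, and two probes then suffice.

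By (1), Theorem 2 gives regret $O(dD)$ in any norm, without convexity or smoothness of the losses. This removes both the Hessian term and the factor $\ln d$ from the bounds of [1]. For Lipschitz losses it removes the factor $\ln T$ from [2]. Together, the two theorems show that bandit feedback is strictly harder than full feedback.

**Theorem 3 (contextual bandits).** Let $2\le|\Pi|<\infty$ and assume bandit feedback.

(a) With $n$ actions and losses in $[0,1]$, one can achieve $\mathrm{Reg}_\varepsilon\le Cn\ln|\Pi|/\varepsilon$.

(b) Suppose the decision sets are arbitrary compact subsets of the unit ball of $\mathbb R^d$, and $f_t=\langle w_t,\cdot\rangle$ with $\|w_t\|\le1$. Then one can achieve $\mathrm{Reg}_\varepsilon\le Cd^2\ln^2T\,\ln|\Pi|/\varepsilon$.

**The linear contextual question of [1].** In that question the $w_t$ are i.i.d. with mean $w$, and the benchmark plays the best action for $w$ in each decision set. Take $\Pi$ to be the greedy policies of a $1/T$-net of the unit ball. Then $\ln|\Pi|\le d\ln(3T)$, and one policy is within $2$ of the benchmark in expectation.

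Two probes therefore reduce the usual $\sqrt T$ regret to $O(d^3\ln^3T)$. For convex decision sets, Theorem 1 gives $O(d^4\ln T)$.

**Imperfect hints.** Each upper bound above has the form $R/\varepsilon$. Suppose that at most $B$ hints are wrong, that $B$ is known, and that the feedback after the play is correct. If each loss has range at most $1$, following each hint with probability $\varepsilon$ gives regret at most $R/\varepsilon+\varepsilon B$. Optimizing gives $R+2\sqrt{RB}$. This extends the $\sqrt{B+1}$ guarantee of [1] to bandit feedback.

### 1.4 Method

As in [1, 2, 3], the gain from the second probe pays for the instability of the learner. Two new ingredients make this work without a factor depending on $T$.

The first is Lemma 4. We run exponential weights on a chaining tree, a structure also used in [10], with learning rates that double at each level. We show that the instability of all levels together is bounded by a single $L^1$ deviation, whatever the depth.

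The second is a loss estimator that is both uniformly Lipschitz and small in $L^1$. As in kernel methods for convex bandits [11], it estimates a lower bound on the loss. Keeping it Lipschitz when the learner's distribution is very thin in some directions requires a multiscale version of Lewis's position [12], proved in Section 3.

## 2. A horizon-free bound for exponential weights

Write $M=M(\Pi)$ and $D_k=2^{-k}D$. In the upper bounds we assume $M<\infty$.

### 2.1 Greedy trees

We use Talagrand's greedy partitioning scheme [13]. Take a subset of $\Pi$ as the only cell of level $0$, and fix score functions $\sigma_k$.

To split a cell of level $k$, repeat the following for $i=1,2,\dots$. Pick a remaining point $v_i$ of largest score $\sigma_k$, and let the $i$-th child consist of all remaining points within $D_k/4$ of $v_i$. This terminates by compactness, and cells of level $k$ have diameter at most $D_k$.

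Let $A_k(u)$ be the level-$k$ cell containing $u$. Let $i_k(u)$ be the index of its child containing $u$. By construction:

> **(P)** There are $i_k(u)$ points in $B(u,D_k)$, pairwise more than $D_k/4$ apart, each of score at least $\sigma_k(u)$.

### 2.2 The main inequality

For a distribution $p$, define $\mathrm{dev}_p(h)=\min_{b\in\mathbb R}\mathbb E_p|h-b|$.

**Lemma 4.** Let $N\subset\Pi$ be finite, $L>0$ and $0<\eta\le1/8$. There is a rule that computes a full-support distribution $p_t$ on $N$ from $h_1,\dots,h_{t-1}$ and has the following guarantee. For all $L$-Lipschitz functions $h_t$ and all $u\in N$,
$$
\sum_t\big(\mathbb E_{p_t}h_t-h_t(u)\big)\le\frac{40LM}{\eta}+8\eta\sum_t\mathrm{dev}_{p_t}(h_t).
$$

*Proof.* By scaling, take $L=1$.

**The tree.** Choose $\nu$ so that all the integrals in the definition of $M$ are at most $9M/8$. Build the greedy tree on $N$ with scores $\sigma_k(v)=\nu(B(v,D_k/8))$. Stop at a depth $n$ where all cells are singletons.

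The balls of radius $D_k/8$ around the points in (P) are disjoint, so $i_k(u)\le1/\nu(B(u,D_k/8))$. Comparing with the integral over the intervals $[D_k/16,D_k/8]$ gives
$$
\sum_kD_k\ln i_k(u)\le18M.
$$
Also $M\ge\frac D2\ln2$, because two points at distance $D$ have disjoint balls of every radius below $D/2$.

Give the $i$-th child $A'$ of a cell $A$ a prior probability $w(A'|A)$ proportional to $1/(i(i+1))$. This probability is at least $1/(2i^2)$. Hence
$$
\sum_kD_k\ln\frac1{w(A_{k+1}(u)|A_k(u))}\le2D\ln2+36M\le40M. \tag{2}
$$

**The rule.** At a leaf, put $\Phi_t(\{u\})=\sum_{s\le t}h_s(u)$. At a cell $A$ of level $k<n$, put
$$
\Phi_t(A)=-\frac{D_k}\eta\ln\sum_{A'}w(A'|A)\,e^{-\eta\Phi_t(A')/D_k},
$$
where the sum is over the children of $A$. To sample from $p_t$, descend from the root with transition probabilities
$$
p_t(A'|A)\propto w(A'|A)e^{-\eta\Phi_{t-1}(A')/D_k}.
$$
We have $\Phi_0=0$. Keeping one term of each sum and using (2) gives
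$$
\Phi_T(\text{root})\le\sum_th_t(u)+40M/\eta. \tag{3}
$$

**One round.** Fix $t$, write $h=h_t$ and $p=p_t$, and let $Z(A)=\Phi_t(A)-\Phi_{t-1}(A)$. For $A$ of level $k$,
$$
e^{-\eta Z(A)/D_k}=\sum_{A'}p(A'|A)e^{-\eta Z(A')/D_k}.
$$
By induction from the leaves, $Z(A)$ lies between the minimum and maximum of $h$ on $A$.

Draw $U\sim p$ and put $Z_k=Z(A_k(U))$ and $\Delta_k=Z_{k+1}-Z_k$. Then $Z_n=h(U)$ and $|\Delta_k|\le D_k$. Writing $\mathbb E_k$ for expectation given $A_k(U)$, we have $\mathbb E_ke^{-\eta\Delta_k/D_k}=1$.

Since $1-x\le e^{-x}\le1-x+x^2$ for $|x|\le1$,
$$
0\le\mathbb E_k\Delta_k\le\eta\,\mathbb E_k\Delta_k^2/D_k.
$$
With $V=\sum_k\mathbb E\Delta_k^2/D_k$, this gives
$$
\mathbb E_ph-Z_0=\sum_k\mathbb E\Delta_k\le\eta V. \tag{4}
$$

**Bounding $V$.** Let $\omega_a$ be the Huber function, equal to $x^2/(2a)$ for $|x|\le a$ and to $|x|-a/2$ otherwise. We claim that for $|\Delta|\le a$,
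$$
\omega_a(x+\Delta)\ge\omega_{2a}(x)+\omega_{2a}'(x)\Delta+\frac{\Delta^2}{4a}. \tag{5}
$$
If $|x+\Delta|\ge a$, then $(\omega_a-\omega_{2a})(x+\Delta)\ge a/4\ge\Delta^2/(4a)$, and (5) follows from convexity of $\omega_{2a}$. Otherwise both $x$ and $x+\Delta$ lie in the quadratic region of $\omega_{2a}$. The right side of (5) then equals $\omega_{2a}(x+\Delta)$, which is at most $\omega_a(x+\Delta)$.

Fix $b\in\mathbb R$ and apply (5) with $a=D_k$, $x=Z_k-b$ and $\Delta=\Delta_k$. The inequalities telescope because $D_k=2D_{k+1}$. Using $0\le\omega_a(x)\le|x|$, $|\omega_a'|\le1$ and $\mathbb E_k\Delta_k\ge0$, we obtain
$$
\mathbb E_p|h-b|\ \ge\ \frac V4-\sum_k\mathbb E\Delta_k\ \ge\ \Big(\frac14-\eta\Big)V\ \ge\ \frac V8 .
$$
By (4), $\mathbb E_ph\le Z_0+8\eta\,\mathrm{dev}_p(h)$. Sum over $t$ and apply (3). ∎

**Corollary 5.** Fix $L>0$, $\kappa\ge1$ and $\delta\ge0$. Suppose that in each round, given any full-support $p$ on $N$, the learner can choose its probes and compute an $L$-Lipschitz function $\hat h$ on $N$ with the following properties. For some $\Lambda\ge0$ depending on the round and on $p$,
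$$
\mathbb E c_{t,\varepsilon}-f_t(\pi_t)\le\mathbb E\big[\mathbb E_p\hat h-\hat h(\pi)\big]-\varepsilon\Lambda/2\quad\text{for all }\pi\in N, \tag{R1}
$$
$$
\mathbb E\,\mathrm{dev}_p(\hat h)\le\kappa(\Lambda+\delta). \tag{R2}
$$
Then it can achieve $\mathrm{Reg}_\varepsilon\le640\,\kappa LM/\varepsilon+\delta T$ against $N$.

*Proof.* Feed the functions $\hat h$ to Lemma 4 with $\eta=\varepsilon/(16\kappa)$ and take expectations. The terms containing $\Lambda$ cancel. ∎

**Proof of the upper bound in Theorem 2.** Let $N$ be a finite $M/T$-net of $\Pi$. Restricting the comparator to $N$ costs at most $M$. Draw $X,Y$ independently from $p$ and set $\hat h=f_t$. Then
$$
\mathbb E(f_t(X)-f_t(Y))_+=\tfrac12\mathbb E|f_t(X)-f_t(Y)|\ge\tfrac12\mathrm{dev}_p(f_t).
$$
So Corollary 5 applies with $\Lambda=\mathrm{dev}_p(f_t)$, $\kappa=L=1$ and $\delta=0$. ∎

## 3. A multiscale Lewis position

Given orthonormal coordinates on $\mathbb R^d$ and widths $a_1\ge\dots\ge a_d>0$, define
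$$
x_j(u)=\frac{u_j}{a_j},\qquad
R_j(u)=\Big(1+\sum_i\frac{u_i^2}{a_i^2+a_j^2}\Big)^{1/2},\qquad
z_j(u)=\frac{x_j(u)}{R_j(u)}. \tag{6}
$$
The classical Lewis position divides every coordinate by $\|x\|$. Here coordinate $j$ is divided by a quantity that is insensitive to displacements much smaller than $a_j$.

Since $|x_j|/\sqrt2\le R_j\le1+\|x\|$, we always have
$$
|z_j|\le\sqrt2,\qquad\langle z,x\rangle\ge\|x\|-1. \tag{7}
$$

**Lemma 6.** Let $U$ be a finitely supported, mean-zero random vector whose support spans $\mathbb R^d$. The coordinates and widths can be chosen so that $x=x(U)$ and $z=z(U)$ satisfy
$$
\tfrac12\mathbb E[zx^\top+xz^\top]=I.
$$
For this choice, $\mathbb E\|x\|\le d+1$. Moreover, the convex hull of the support of $x$ contains the centered ball of radius $1/(2\sqrt{2d})$.

*Proof.* Encode the coordinates and widths as the eigenvectors and eigenvalues $a_j^2$ of a positive definite matrix $\Sigma$. Then
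$$
x=\Sigma^{-1/2}u,\qquad z=g(\Sigma)x,\qquad\text{where } g(s)=\big(1+u^\top(\Sigma+sI)^{-1}u\big)^{-1/2}
$$
is applied to the eigenvalues of $\Sigma$. Hence $W(\Sigma)=\frac12\mathbb E[zx^\top+xz^\top]$ is well defined and continuous in $\Sigma$. By (7), for every unit vector $v$,
$$
v^\top Wv\le\sqrt{2d}\;\mathbb E|\langle v,x\rangle|,\qquad \operatorname{tr}W\ge\mathbb E\|x\|-1. \tag{8}
$$

Choose $b>2d(\mathbb E\|U\|)^2$. Then choose $0<\delta<b^d$ so small that
$$
\delta^{-1/(2d)}\min_{\|v\|=1}\mathbb E|\langle v,U\rangle|>d+1.
$$
The minimum is positive because the support spans $\mathbb R^d$. By (8), these choices have two consequences:

(i) If $\Sigma v=bv$ and $\|v\|=1$, then $v^\top Wv<1$.

(ii) If $\det\Sigma=\delta$, then $\operatorname{tr}W>d$.

The set $\mathcal S=\{0\prec\Sigma\preceq bI:\det\Sigma\ge\delta\}$ is compact and convex, and its constraints can be satisfied strictly. Put $Q(\Sigma)=\Sigma^{-1/2}(W-I)\Sigma^{-1/2}$. By Brouwer's theorem, the map $\Sigma\mapsto\mathrm{Proj}_{\mathcal S}(\Sigma+Q(\Sigma))$ has a fixed point $\Sigma$. This point maximizes the linear function $\Sigma'\mapsto\operatorname{tr}(Q(\Sigma)\Sigma')$ over $\mathcal S$.

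The Karush–Kuhn–Tucker conditions give $Q(\Sigma)=P-\lambda\Sigma^{-1}$. Here $P\succeq0$ has range in $E=\ker(bI-\Sigma)$, and $\lambda\ge0$ vanishes unless $\det\Sigma=\delta$. Multiplying by $\Sigma^{1/2}$ on both sides gives
$$
W=(1-\lambda)I+bP.
$$
So $W$ preserves $E$ and $E^\perp$. Its eigenvalues are below $1$ on $E$ by (i), and equal to $1-\lambda$ on $E^\perp$. Thus $W\preceq I$.

By (ii), $\det\Sigma\ne\delta$, so $\lambda=0$. This gives $W\succeq I$, and therefore $W=I$.

Now (8) yields $\mathbb E\|x\|\le d+1$. Since $\mathbb Ex=0$, it also yields $\mathbb E\langle v,x\rangle_+\ge1/(2\sqrt{2d})$ for every unit $v$. This bounds the support function of the convex hull from below and proves the last claim. ∎

## 4. Bandit convex optimization

We verify the hypotheses of Corollary 5 with $L=24d$, $\kappa=324d^2$ and $\delta=0$.

Fix a round with loss $f$, and let $p$ now denote the induced distribution of the action $\pi_t$. It suffices to construct $\hat h$ as a function of the action, because $\pi\mapsto\pi_t$ is 1-Lipschitz.

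If $p$ is a point mass, probe that point twice and take $\hat h=0$ and $\Lambda=0$. Otherwise translate so that $p$ has mean zero, and restrict to the span of its support. This span contains the actions of all policies in $N$. Our bounds only improve in lower dimension, so we take the span to be $\mathbb R^d$. For the analysis, subtract a constant so that $f(0)=0$.

Apply Lemma 6 to $p$ and set
$$
r=\frac1{9\sqrt d},\qquad y(u)=\frac{x(u)}r,\qquad\psi(u)=\frac{z(u)-\mathbb E_pz}{3\sqrt d}.
$$
Then $|\psi_j|\le1/\sqrt d$ everywhere, so $\|\psi\|\le1$. Also,
$$
\mathbb E_py=0,\qquad\mathbb E_p\|y\|\le18d^{3/2},\qquad\tfrac12\mathbb E_p[\psi y^\top+y\psi^\top]=3I. \tag{9}
$$

For $\theta$ in the unit ball, write $[\theta]=(ra_j\theta_j)_{j\le d}$. By Lemma 6, this point is in the interior of the convex hull of the support of $p$. It is therefore a legal probe.

Put $\varphi(\theta)=f([\theta])$. This function is convex and differentiable almost everywhere, and it is $ra_j$-Lipschitz in coordinate $j$.

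### 4.1 The algorithm in one round

Draw $\theta$ uniformly from the unit ball and toss a fair coin.

- **Heads.** Probe $X=0$ and $Y=[\theta]$. Set $\hat h=0$.
- **Tails.** Draw $j$ uniformly from $\{1,\dots,d\}$. The line through $\theta$ in coordinate direction $j$ meets the unit sphere in two points. Let $\vartheta$ be one of them, chosen uniformly. Probe $X=[\theta]$ and $Y=[\vartheta]$, and set $\hat h=2d\,\xi\,q_j$, where
$$
\xi=\frac{f(Y)-f(X)}{\vartheta_j},\qquad
q_j=y_j\Big(1+\sum_{i\le j}\vartheta_i\psi_i\Big)+\psi_j\sum_{i<j}\vartheta_iy_i .
$$

### 4.2 A lower bound on the loss

Let $\beta(\theta)=\langle\nabla\varphi(\theta),\theta\rangle-\varphi(\theta)$. With expectations over $\theta$, define
$$
g=\mathbb E\nabla\varphi,\quad H_{ij}=\mathbb E[\theta_i\partial_j\varphi],\quad\tau=\operatorname{tr}H,\quad J=\mathbb E\varphi,\quad\Gamma=\mathbb E(-\varphi)_+ .
$$
Convexity and $\varphi(0)=0$ give $\beta\ge0$ and $J\ge0$. Hence $\tau=\mathbb E\beta+J\ge0$. We take
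$$
\Lambda=\tau+\Gamma .
$$

The matrix $H$ is symmetric. Indeed, $\mathbb E\varphi$ is unchanged when $\theta$ is rotated in the $(i,j)$ plane. Differentiating in the angle, which dominated convergence allows, gives $\mathbb E[\theta_i\partial_j\varphi-\theta_j\partial_i\varphi]=0$.

For any action $u$, the tangent-plane inequality at $[\theta]$ reads
$$
f(u)\ge\langle\nabla\varphi(\theta),y(u)\rangle-\beta(\theta). \tag{10}
$$
Multiply it by the weight $1+\langle\theta,\psi(u)\rangle$, which lies in $[0,2]$ and has mean $1$. Averaging over $\theta$ gives
$$
f(u)\ge s(u)-2(\tau-J),\qquad\text{where } s=\langle g,y\rangle+\psi^\top Hy. \tag{11}
$$
By (9) and the symmetry of $H$,
$$
\mathbb E_ps=3\tau. \tag{12}
$$

We also need a bound on the gradient. Apply (10) at $u=[\theta']$, where $\theta'$ is an independent copy of $\theta$. This gives
$$
\langle\nabla\varphi(\theta),\theta'\rangle_+\le\beta(\theta)+\varphi(\theta')_+ .
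$$
The right side has mean $(\tau-J)+(J+\Gamma)=\Lambda$.

For the left side, $\mathbb E\|\theta'\|\ge\frac12$, and a coordinate of a uniform unit vector has mean absolute value at least $\sqrt{2/(\pi d)}$. So $\mathbb E(\theta_1')_+\ge1/(6\sqrt d)$. Rotation invariance now gives
$$
\mathbb E\|\nabla\varphi\|\le6\sqrt d\,\Lambda. \tag{13}
$$

### 4.3 Proof of (R1)

We first show that $\mathbb E\hat h=s$. Condition on tails, on $j$, and on all coordinates of $\theta$ other than $\theta_j$. Then $\theta_j$ is uniform on an interval $[-\ell,\ell]$, and $\vartheta_j=\pm\ell$ with an independent sign.

Let $\phi$ be the restriction of $\varphi$ to this chord. Under the conditioning,
$$
\mathbb E\xi=\frac{\phi(\ell)-\phi(-\ell)}{2\ell}=\mathbb E\phi'(\theta_j),
$$
$$
\mathbb E[\xi\vartheta_j]=\frac{\phi(\ell)+\phi(-\ell)}2-\mathbb E\phi(\theta_j)=\mathbb E[\theta_j\phi'(\theta_j)],
$$
$$
\mathbb E|\xi|\le\frac1{2\ell}\int_{-\ell}^\ell|\phi'|=\mathbb E|\phi'(\theta_j)| .
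$$
For $i\ne j$, the coordinate $\vartheta_i=\theta_i$ is constant on the chord. So, given only tails and $j$,
$$
\mathbb E\xi=g_j,\qquad\mathbb E[\xi\vartheta_i]=H_{ij}\ \text{ for all } i,\qquad\mathbb E|\xi|\le\mathbb E|\partial_j\varphi|. \tag{14}
$$
The event "tails and $j$" has probability $1/(2d)$. Using the symmetry of $H$,
$$
\mathbb E\hat h=\sum_j\Big(g_jy_j+\sum_{i\le j}H_{ij}\psi_iy_j+\sum_{i<j}H_{ij}\psi_jy_i\Big)=s .
$$

The expected cost is $-\varepsilon\Gamma$ on heads and at most $J$ on tails. By (11) and (12),
$$
\begin{aligned}
\mathbb Ec_{t,\varepsilon}-f(u)&\le\tfrac12J-\tfrac\varepsilon2\Gamma-s(u)+2\tau-2J\\
&\le\mathbb E_ps-s(u)-\tau-\tfrac\varepsilon2\Gamma\\
&\le\mathbb E_ps-s(u)-\tfrac\varepsilon2\Lambda .
\end{aligned}
$$
This is (R1).

### 4.4 Proof of (R2)

Since $\|\vartheta\|=1$ and $\|\psi\|\le1$, we have $|q_j|\le2|y_j|+|\psi_j|\,\|y\|$. By (14) and Cauchy–Schwarz,
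$$
\mathbb E|\hat h(u)|\le\sum_j\mathbb E|\partial_j\varphi|\,\big(2|y_j|+|\psi_j|\|y\|\big)\le3\|y(u)\|\;\mathbb E\|\nabla\varphi\|.
$$
Averaging over $u\sim p$ and using (9) and (13) gives
$$
\mathbb E\,\mathrm{dev}_p(\hat h)\le\mathbb E\,\mathbb E_p|\hat h|\le324\,d^2\Lambda .
$$

### 4.5 The estimator is Lipschitz

This step uses the ordering of the widths. All gradients here are with respect to $u\in\mathbb R^d$.

From (6), $\|\nabla R_j\|\le1/a_j$. Hence $\|\nabla z_j\|\le(1+\sqrt2)/(a_jR_j)$, and so
$$
\|\nabla\psi_j\|\le\frac1{\sqrt d\,a_jR_j}.
$$
For $i\le j$ we have $a_i^2+a_j^2\le2a_i^2$. Therefore (6) also gives
$$
|u_j|\le\sqrt2\,a_iR_i\quad(i\le j),\qquad\sum_{i\le j}x_i^2\le2R_j^2 .
$$

Now write
$$
ra_jq_j=u_j\Big(1+\sum_{i\le j}\vartheta_i\psi_i\Big)+a_j\psi_j\sum_{i<j}\vartheta_ix_i .
$$
By the product rule, its gradient is a sum of four terms. Their norms are bounded by
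$$
\Big|1+\sum_{i\le j}\vartheta_i\psi_i\Big|\le2,\qquad
|u_j|\sum_{i\le j}\frac{|\vartheta_i|}{\sqrt d\,a_iR_i}\le\sqrt2,
$$
$$
\frac1{\sqrt d\,R_j}\Big|\sum_{i<j}\vartheta_ix_i\Big|\le\sqrt2,\qquad
|\psi_j|\Big(\sum_{i<j}\vartheta_i^2\frac{a_j^2}{a_i^2}\Big)^{1/2}\le1 .
$$
So $ra_jq_j$ is 6-Lipschitz. Finally, $|\vartheta_j-\theta_j|\le2|\vartheta_j|$ gives $|\xi|\le2ra_j$. Thus $\hat h=2d\,\xi q_j$ is $24d$-Lipschitz, however unequal the widths are.

**Proof of the upper bounds in Theorem 1.** Apply Corollary 5 on an $M/T$-net of $\Pi$. This gives
$$
\mathrm{Reg}_\varepsilon\le640\cdot324d^2\cdot24d\cdot M/\varepsilon+M\le Cd^3M/\varepsilon.
$$
For constant policies on $K$, use (1). ∎

## 5. Proof of Theorem 3

Give $\Pi$ the discrete metric, so that $M\le\ln|\Pi|$. In both parts, $X$ is the action of a policy drawn from $p$, and $X'$ is an independent copy of $X$. We take $\Lambda=2\,\mathbb E(f(X)-f(Y))_+$. Then (R1) holds with equality as soon as
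$$
\mathbb E\hat h(\pi)=f(\pi_t)-\mathbb Ef(X). \tag{15}
$$

**(a)** We use a centered estimator and a mixed sampler, as in [3]. Let $q$ be the average of the law of $X$ and the uniform distribution on the actions. Draw $Y\sim q$ independently and set
$$
\hat h(\pi)=\mathbf 1\{\pi_t=Y\}\,\frac{f(Y)-f(X)}{q(Y)}.
$$
This satisfies (15) and is $2n$-Lipschitz. Moreover,
$$
\mathbb E\,\mathbb E_p|\hat h|=\mathbb E|f(X')-f(X)|=2\,\mathbb E(f(X)-f(X'))_+\le2\Lambda.
$$
Apply Corollary 5 with $\kappa=2$ and $\delta=0$.

**(b)** Say that a list of vectors *covers* $v$ if $v$ is a linear combination of them with coefficients in $[-1,1]$. Every finite subset of $\mathbb R^d$ is covered by at most $d$ of its members: take a basis of maximum volume and use Cramer's rule [14].

With probability $\frac12$, set $Y=X'$ and $\hat h=0$. This ensures $\mathbb E|f(X')-f(X)|\le2\Lambda$.

Otherwise, put $v(\pi)=\pi_t-X$, $m=\lceil\log_2T\rceil$ and $S_1=\Pi$. For $l=1,\dots,m$, as long as $S_l$ is nonempty:

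1. Draw $2d$ policies independently from $p(\cdot\,|S_l)$. Their vectors $v(\pi)$ form batch $l$.
2. Let $S_{l+1}$ consist of the policies in $S_l$ whose vectors are not covered by batch $l$.

Finish with a batch of at most $d$ vectors from $S_{m+1}$ that covers all vectors of $S_{m+1}$.

Among any $2d+1$ vectors, at most $d$ are not covered by the others. By exchangeability, $\mathbb Ep(S_{l+1})\le\frac12\mathbb Ep(S_l)$. Hence $\mathbb Ep(S_{m+1})\le1/T$.

List the vectors of all batches as $v_1,\dots,v_n$, where $n\le3dm$. Write $v(\pi)=\sum_i\alpha_i(\pi)v_i$ with $|\alpha_i(\pi)|\le1$, using only the first batch that covers $v(\pi)$. Choose $i$ uniformly, probe the legal action $Y=X+v_i$, and set
$$
\hat h(\pi)=2n\,\alpha_i(\pi)\,\big(f(Y)-f(X)\big).
$$
Linearity of $f$ gives (15). Since $|\hat h|\le4n$, the function $\hat h$ is $24dm$-Lipschitz. Finally,
$$
\mathbb E\,\mathbb E_p|\hat h|\le\mathbb E\sum_{l\le m+1}p(S_l)\sum_{i\in\text{batch }l}|\langle w_t,v_i\rangle|
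\le2dm\,\mathbb E|f(X')-f(X)|+\frac{2d}T .
$$
So (R2) holds with $\kappa=4dm$ and $\delta=1/T$. Apply Corollary 5. ∎

## 6. Lower bounds

### 6.1 The lower bound in Theorem 2

Put $b=2m$. For a nonempty $A\subset\Pi$, consider finitely supported distributions over finite sequences of nonnegative 1-Lipschitz losses on $\Pi$, such that each sequence has a common zero in $A$. Let $F(A)$ be the supremum, over these distributions, of the least expected total loss of an $m$-probe learner.

The function $F$ is nonnegative and monotone, and $F(\Pi)\le\mathcal R_m(\Pi)$. We may assume $F(\Pi)<\infty$.

**Growth.** If the nonempty sets $E_1,\dots,E_i$ are at mutual distance at least $2a$, then
$$
F\Big(\bigcup_lE_l\Big)\ge\frac a2\lfloor\log_bi\rfloor+\min_lF(E_l). \tag{16}
$$
To see this, let $q=\lfloor\log_bi\rfloor$. Label $b^q$ of the sets by the strings of $q$ digits in base $b$, and choose one label uniformly. In round $t\le q$, let the loss be the distance to the union of the sets whose labels agree with the chosen one in the first $t$ digits.

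Each probe is at distance less than $a$ from at most one set, and digit $t$ is independent of the past. So with probability at least $1-m/b=\frac12$, all probes lose at least $a$. After round $q$, continue with a nearly optimal distribution for the chosen set, padding with zero losses to a common length. This proves (16).

**From growth to a tree.** Build the infinite greedy tree on $\Pi$ with scores $\sigma_k(v)=F(B(v,D_k/16))$. Maxima need not exist, so choose points whose score is within $D_k/32$ of the supremum. Property (P) then holds with this slack.

Fix $u$ and put $F_k=F(B(u,2D_k))$, so that $\sigma_k(u)=F_{k+5}$. The balls of radius $D_k/16$ around the points in (P) lie in $B(u,2D_k)$ and are at mutual distance at least $D_k/8$. By (16),
$$
F_k-F_{k+5}\ge\frac{D_k}{32}\big(\log_bi_k(u)-2\big).
$$
Summing over $k$ gives
$$
\sum_kD_k\ln i_k(u)\le\big(160F(\Pi)+4D\big)\ln b. \tag{17}
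$$

**From the tree to a measure.** For each $k\ge1$ and each cell $A_k(u)$, place mass
$$
2^{-k}\prod_{l<k}\frac1{i_l(u)(i_l(u)+1)}
$$
at one point of that cell. The total mass is at most $1$. Complete it to a probability measure $\nu$.

For $s\in[D_k,D_{k-1}]$, the ball $B(u,s)$ contains $A_k(u)$. Hence
$$
\int_0^D\ln\frac1{\nu(B(u,s))}\,ds\le\sum_{k\ge1}D_k\Big(k\ln2+\sum_{l<k}\ln\big(2i_l(u)^2\big)\Big)=4D\ln2+2\sum_lD_l\ln i_l(u).
$$
By (17), $M\le(320F(\Pi)+12D)\ln(2m)$, which proves the bound. ∎

### 6.2 The lower bound in Theorem 1

Let $d\ge256$, $\sigma=16/d$ and $T=\lfloor1/(32\sigma^2)\rfloor=\Theta(d^2)$. Longer horizons are padded with zero losses. Draw $w\sim N(0,\sigma^2I)$. Let $f_t=\langle w_t,\cdot\rangle$, where $w_t=w+\zeta_t$ and the $\zeta_t\sim N(0,I/d)$ are independent.

Give the learner the stronger feedback $P_tw_t$, where $P_t$ projects onto a two-dimensional subspace containing both probes. Before round $t$, the posterior of $w$ is Gaussian with some mean $\mu_t$ and covariance
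$$
C_t=\Big(\sigma^{-2}I+d\sum_{s<t}P_s\Big)^{-1}\succeq\sigma^2I-\sigma^4d\sum_{s<t}P_s .
$$
Therefore
$$
\mathbb E\|\mu_t\|^2=\sigma^2d-\mathbb E\operatorname{tr}C_t\le2\sigma^4dT\le16/d.
$$

Given the past, $w_t-\mu_t$ is a centered Gaussian with covariance at most $(2/d)I$. So the learner's expected loss in round $t$ is at least
$$
-\mathbb E\|\mu_t\|-\mathbb E\langle\mu_t-w_t,X_t\rangle_+-\mathbb E\langle\mu_t-w_t,Y_t\rangle_+\ \ge\ -\frac4{\sqrt d}-\frac2{\sqrt{\pi d}}\ \ge\ -\frac6{\sqrt d}.
$$
The comparator $-w/\|w\|$ has expected loss $-\mathbb E\|w\|\le-\sigma\sqrt{2d/\pi}\le-12/\sqrt d$ per round. The expected regret is therefore at least $6T/\sqrt d=\Omega(d^{3/2})$.

The event that some $\|w_t\|$ exceeds $2$ has probability $e^{-\Omega(d)}$. By Cauchy–Schwarz it contributes $o(1)$ to the expected regret. Hence some fixed sequence with all $\|w_t\|\le2$ forces regret $\Omega(d^{3/2})$. Rescaling the losses by $\frac12$ completes the proof. ∎

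## 7. What remains open

The dependence on the horizon in Theorem 1 is optimal, but the exponent of $d$ is only located between $3/2$ and $4$. The algorithms maintain weights on a net, so they do not run in time polynomial in $d$. I also do not know whether the logarithms of $T$ in Theorem 3(b) can be removed.
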